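\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathabx}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand*\X{\mathcal{X}}
\newcommand*\B{\mathcal{B}}
\newcommand*\Dom{\mathfrak{S}}
\newcommand*\iso{\mathcal{I}}
\newcommand*\gate{\mathfrak{g}}
\newcommand*\nest{\sqsubseteq}
\newcommand*\propnest{\sqsubsetneq}
\newcommand*\trans{\pitchfork}
\newcommand*\diam{\operatorname{diam}}
\newcommand*\gp[2]{(#1\,|\,#2)}
\newcommand*\GP[2]{[#1\,|\,#2]}

\title{Isolated Orthogonality and Relative Hyperbolicity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Russell's theorem that a hierarchically hyperbolic space with isolated orthogonality is hyperbolic relative to the product regions of the isolating domains. One inequality between Gromov products shows that hierarchy paths, rerouted through the horoballs, form slim triangles in the cusped space. No new hierarchy structure is built, and the bounded domain dichotomy is not needed.
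\end{abstract}

\maketitle

\section{Introduction}

There are two well known ways to weaken Gromov's notion of hyperbolicity so that products are allowed. In a \emph{relatively hyperbolic space}, the products are confined to peripheral subsets, and gluing a horoball onto each of these yields a hyperbolic \emph{cusped space} \cite{Gromov,Farb,BowRel,GM,Sisto}. In a \emph{hierarchically hyperbolic space} (HHS), defined by Behrstock, Hagen, and Sisto \cite{BHS1,BHS2} after the work of Masur and Minsky \cite{MM}, products may overlap. An HHS $(\X,\Dom)$ projects to a hyperbolic space $CW$ for each \emph{domain} $W\in\Dom$. The domains are partially ordered by nesting, and an orthogonality relation records which of them span products.

Russell found a condition on these two relations that forces relative hyperbolicity. A set $\iso$ of non-maximal domains \emph{isolates orthogonality} if each orthogonal pair is nested in an element of $\iso$ and no domain is nested in two elements of $\iso$. He applied this condition to right-angled Coxeter groups and to separating curve graphs \cite{Russell}. The purpose of this paper is to give a short proof of his theorem, in the following form.

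\begin{thm}[Russell's criterion]\label{thm:intro}
If $(\X,\Dom)$ is an HHS with orthogonality isolated by $\iso$, then $\X$ is hyperbolic relative to the standard product regions $\{P_U : U\in\iso\}$.
\end{thm}

This is \cite[Theorems 1.1 and 4.3]{Russell} with one hypothesis removed. Russell also assumes the \emph{bounded domain dichotomy}, which says that the bounded spaces among the $CW$ are uniformly bounded. With or without that hypothesis, a product region can be coarsely all of $\X$. Remark \ref{rem:proper} determines when this degenerate case occurs.

The only earlier proof that we know of is the original one, which later papers such as \cite{ABR} quote. It builds two hierarchy structures in succession. The first is a relative HHS structure on $\X$, whose verification uses the distance formula \cite{BHS2}, factored spaces \cite{BHSasdim,ABD}, and the theory of strongly quasiconvex subsets \cite{RST}, as well as a long argument for the large links axiom. The second is a rank 1 HHS structure on the cusped space. Hyperbolicity then comes from the theorem that rank 1 HHSs are hyperbolic, which is deduced in \cite{BHSflats} from the cubulation of hulls.

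We use none of these results. Apart from textbook hyperbolic geometry, we quote two theorems: the existence of hierarchy paths, which the original proof also needs, and the guessing geodesics lemma. Our main tool is the following criterion.

\begin{thm}[Interfering coordinates imply hyperbolicity]\label{thm:criterion}
A connected graph that admits a system of interfering coordinates is hyperbolic.
\end{thm}

Such a system is a family of maps to hyperbolic spaces in which any two maps constrain each other as non-orthogonal domains do (Definition \ref{defn:coordinates}). It has no nesting relation and no large links or realization axiom. The point of the proof is that the \emph{supremum} of the Gromov products over all the coordinates still satisfies Gromov's inequality. To apply the criterion to the cusped space, we replace all the domains nested in $U\in\iso$ by a single coordinate, the horoball over $P_U$, and keep the other domains as they are.

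Both steps have precedents. Masur and Schleimer proved the hyperbolicity of the disk complex by showing that paths with controlled subsurface projections form slim triangles \cite[Section 20]{MS}. Theorem \ref{thm:criterion} follows their strategy, with a different proof of slimness, and we borrow their word ``interfere''. See \cite{NWZ} for a related direct argument in coarse median spaces. Using horoballs as coordinates is an idea from \cite[Section 3]{Russell} that also appears in \cite{Durham,MangioniSisto}, and grouping the domains nested in $U$ by means of a gate map comes from \cite[Section 4]{Russell}.

Section \ref{sec:background} fixes definitions and states the two quoted theorems. Section \ref{sec:criterion} proves Theorem \ref{thm:criterion}, and Section \ref{sec:isolated} deduces Theorem \ref{thm:intro}.

\section{Background}\label{sec:background}

\subsection{Hyperbolicity}
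In any metric space, the \emph{Gromov product}
\[\gp{a}{b}_c=\tfrac12\bigl(d(a,c)+d(b,c)-d(a,b)\bigr)\]
is $1$--Lipschitz in each variable, lies between $0$ and $\min\{d(a,c),d(b,c)\}$, and satisfies
\begin{equation}\label{eq:sum}
\gp{a}{b}_c+\gp{a}{c}_b=d(b,c).
\end{equation}
The space is \emph{$\delta$--hyperbolic} if $\gp{a}{b}_c\geq\min\{\gp{a}{w}_c,\gp{w}{b}_c\}-\delta$ for all $a,b,c,w$. For geodesic spaces this is equivalent to slimness of triangles, and $\gp{a}{b}_c$ is then the distance from $c$ to any geodesic from $a$ to $b$, up to an error depending only on $\delta$ \cite[Chapter III.H.1]{BH}. A quasi-geodesic space is \emph{hyperbolic} if it is quasi-isometric to a geodesic $\delta$--hyperbolic space for some $\delta$.

We use Bowditch's form of a criterion of Masur and Schleimer \cite{MS}.

\begin{thm}[Guessing geodesics; {\cite[Proposition 3.1]{BowUnif}}]\label{thm:guess}
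Let $\B$ be a connected graph with edges of length $1$, and let $h\geq0$. For all vertices $x,y$, let $\eta(x,y)$ be a connected subgraph containing $x$ and $y$. Suppose that $\diam\eta(x,y)\leq h$ whenever $d(x,y)\leq1$, and that $\eta(x,y)$ lies in the $h$--neighborhood of $\eta(x,w)\cup\eta(w,y)$ for all vertices $x,y,w$. Then $\B$ is hyperbolic.
\end{thm}

\subsection{Relative Hyperbolicity}\label{subsec:relhyp}
The \emph{horoball} $H$ over a metric space $\Gamma$ is the set $\Gamma\times\{0,1,2,\dots\}$, whose second coordinate we call \emph{height}. We identify $\Gamma$ with $\Gamma\times\{0\}$. Distance in $H$ is measured along edge paths, where a \emph{vertical} edge of length $1$ joins $(p,n)$ to $(p,n+1)$ and a \emph{horizontal} edge of length $e^{-n}d(p,q)$ joins $(p,n)$ to $(q,n)$. The next lemma is standard \cite{GM}. We include a proof, which follows the computation of Bonk and Schramm \cite[Section 7]{BS}.

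\begin{lem}[Horoballs]\label{lem:horoball}
Let $a=(p,m)$ and $b=(q,n)$ be points of $H$, and put $\sigma(a,b)=\max\{d(p,q),e^m,e^n\}$.
\begin{enumerate}[(i)]
\item There is a shortest path from $a$ to $b$ with at most one horizontal edge, and this edge has length less than $4$.
\item $d_H(a,b)$ differs from $2\log\sigma(a,b)-m-n$ by at most $3$.
\item $H$ is $8$--hyperbolic.
\end{enumerate}
In particular, the edges of length less than $4$ make $H$ the vertex set of a geodesic metric graph, which is hyperbolic with a universal constant.
\end{lem}

\begin{proof}
A path from $a$ to $b$ whose greatest height is $k$ has length at least $2k-m-n+e^{-k}d(p,q)$, with equality for the path that goes up, across, and down. For the best $k$, the horizontal length $\ell=e^{-k}d(p,q)$ satisfies $\ell\leq 2+\ell/e$, so $\ell<4$. This proves (i). It also gives $e^k\geq\sigma(a,b)/4$, and hence the lower bound in (ii). For the upper bound, take $k=\lceil\log\sigma(a,b)\rceil$.

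The function $\sigma$ satisfies the triangle inequality, so its values on any four points satisfy $\sigma_{12}\sigma_{34}\leq4\max\{\sigma_{13}\sigma_{24},\sigma_{14}\sigma_{23}\}$. Indeed, by symmetry we may assume that $\sigma_{13}$ is the least of the four values on the right, and then $\sigma_{12}\leq2\sigma_{23}$ and $\sigma_{34}\leq2\sigma_{14}$. Take logarithms and apply (ii). The heights cancel, leaving $d_{12}+d_{34}\leq\max\{d_{13}+d_{24},d_{14}+d_{23}\}+16$, which is (iii).
\end{proof}

\begin{defn}[Relatively hyperbolic space]\label{defn:relhyp}
Let $X$ be a quasi-geodesic space and $\mathcal P$ a family of uniformly coarsely connected subsets. Fix $\epsilon\geq0$ and an $\epsilon$--dense subset $\Gamma_P$ of each $P\in\mathcal P$, for instance a net. The \emph{cusped space} is obtained by gluing the horoball over each $\Gamma_P$ to $X$ along $\Gamma_P$. Distance in it is the infimal length of a chain in which each step is a horoball edge or a pair of points of $X$. We say $X$ is \emph{hyperbolic relative to $\mathcal P$} if the cusped space is hyperbolic.
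\end{defn}

Our proof applies to every choice of the sets $\Gamma_P$. It is convenient to replace the cusped space by a graph. Choose $R\geq1$ so that any $x,y\in X$ are joined by a sequence with at most $R\,d(x,y)+R$ steps, each of size at most $R$. The \emph{cusped graph} $\B$ has the points of the cusped space as vertices. Its edges, all given length $1$, are the horoball edges of length less than $4$ and the pairs of points of $X$ at distance at most $R$.

The identity map from the vertices of $\B$ to the cusped space is a quasi-isometry. It is clearly Lipschitz. Conversely, given a chain of length $\ell$, regard its horizontal edges of height $0$ as steps in $X$ and merge consecutive non-vertical steps using the triangle inequality. At most $\ell+1$ non-vertical steps remain. One of length $s$ can be replaced by at most $Rs+R$ edges of $\B$, by Lemma \ref{lem:horoball}(i) or the choice of $R$. This gives a path in $\B$ of length at most $2R\ell+R$.

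\subsection{Hierarchically Hyperbolic Spaces}
We list only the parts of the definition that we use; see \cite[Section 1]{BHS2} or \cite[Section 2.2]{Russell} for all of it. An HHS $(\X,\Dom)$ is a quasi-geodesic space $\X$ with a projection $\pi_W$ to a geodesic space $CW$ for each $W\in\Dom$. The set $\Dom$ carries a partial order $\nest$ with a greatest element $S$. Two incomparable domains are either \emph{orthogonal}, $V\perp W$, or \emph{transverse}, $V\trans W$. A \emph{relative projection} $\rho^V_W$ in $CW$ is defined exactly when $V\propnest W$ or $V\trans W$.

The sets $\pi_W(x)$ and $\rho^V_W$ have uniformly bounded diameter, and we replace each by one of its points. We omit $\pi_W$ from the notation for distances $d_W(x,y)$ and Gromov products $\gp{x}{y}^W_z$ in $CW$. The axioms provide $E\geq1$ so that the following hold for all $x,y\in\X$.

\begin{enumerate}
\item[(H1)] Each $CW$ is $E$--hyperbolic, and $d_W(x,y)\leq E\,d_\X(x,y)+E$.
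\item[(H2)] \textbf{(Uniqueness.)} If $d_W(x,y)\leq r$ for all $W$, then $d_\X(x,y)$ is bounded in terms of $r$.
\item[(H3)] \textbf{(Consistency.)} If $V\trans W$, then $\min\{d_V(x,\rho^W_V),d_W(x,\rho^V_W)\}\leq E$.
\item[(H4)] If $V\nest U$ and both $\rho^V_W$ and $\rho^U_W$ are defined, then $d_W(\rho^V_W,\rho^U_W)\leq E$.
\item[(H5)] \textbf{(Bounded geodesic image.)} If $V\propnest W$ and $d_V(x,y)>E$, then every geodesic from $\pi_W(x)$ to $\pi_W(y)$ passes within $E$ of $\rho^V_W$.
\item[(H6)] \textbf{(Partial realization.)} For each $U$, the set $P_U(E)$ is non-empty, where
\[P_U(r)=\{x\in\X : d_W(x,\rho^U_W)\leq r \text{ whenever $\rho^U_W$ is defined}\}.\]
\end{enumerate}

Axioms (H3) and (H5) have a common consequence: whenever $\rho^V_W$ is defined,
\begin{equation}\label{eq:bgi}
d_V(x,y)>2E\quad\Longrightarrow\quad\gp{x}{y}^W_{\rho^V_W}\leq E.
\end{equation}
For $V\propnest W$ this follows from (H5). For $V\trans W$, one of $x,y$ projects more than $E$ from $\rho^W_V$, and so projects within $E$ of $\rho^V_W$.

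The remaining axioms enter only through the existence of \emph{hierarchy paths}, which are uniform quasi-geodesics that project to uniform unparameterized quasi-geodesics in every $CW$. Sampling such a path at integer times and applying the Morse lemma gives the following statement.

\begin{thm}[Hierarchy paths; {\cite[Theorem 4.4]{BHS2}}]\label{thm:paths}
After increasing $E$, any $x,y\in\X$ are joined by a sequence $x=z_0,\dots,z_n=y$ with $n\leq E\,d_\X(x,y)+E$, with steps of size at most $E$, and with $\gp{x}{y}^W_{z_k}\leq E$ for all $k$ and all $W\in\Dom$.
\end{thm}

We fix this $E$, and from now on a hierarchy path means such a sequence. We also fix any $\kappa\geq4E$ and call $P_U=P_U(\kappa)$ the \emph{standard product region} of $U$.

\begin{remark}[The constant in the product region]
In \cite{Russell}, the hierarchy constant plays the role of $\kappa$. It is implicitly large enough that each $x\in\X$ has a gate in the product region, that is, a point which coarsely agrees with $x$ in all domains nested in or orthogonal to $U$. By (H2), these regions are uniformly dense subsets of our $P_U$ once $\kappa$ is large. Nets in them are therefore among the sets allowed in Definition \ref{defn:relhyp}.
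\end{remark}

\section{Graphs with Interfering Coordinates are Hyperbolic}\label{sec:criterion}

In this section we prove Theorem \ref{thm:criterion}. Let $\B$ be a connected graph, and let $\{\pi_i\}$ be a non-empty family of maps from its vertex set to metric spaces $Z_i$. We write $d_i(x,y)$ and $\gp{x}{y}^i_z$ as above, and put
\[\GP{x}{y}_z=\sup_i\,\gp{x}{y}^i_z.\]

\begin{defn}[Interfering coordinates]\label{defn:coordinates}
The family $\{\pi_i\}$ is a \emph{system of interfering coordinates} if there is $\delta\geq0$ such that every $Z_i$ is $\delta$--hyperbolic and the following hold.
\begin{enumerate}
\item[(C1)] \textbf{(Lipschitz.)} If $x$ and $y$ are adjacent, then $d_i(x,y)\leq\delta$ for all $i$.
\item[(C2)] \textbf{(Uniqueness.)} There is a non-decreasing function $\theta$ such that $d_\B(x,y)\leq\theta(r)$ whenever $d_i(x,y)\leq r$ for all $i$.
\item[(C3)] \textbf{(Interference.)} Any two distinct indices can be ordered as $(i,j)$ so that some $\rho\in Z_j$ satisfies $\min\{d_i(x,y),\gp{x}{y}^j_\rho\}\leq\delta$ for all vertices $x,y$.
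\item[(C4)] \textbf{(Paths.)} Any vertices $x,y$ are joined by an edge path $\eta(x,y)$ whose vertices $z$ all satisfy $\GP{x}{y}_z\leq\delta$.
\end{enumerate}
\end{defn}

The following inequality is the heart of the paper.

\begin{lem}\label{lem:key}
In a system of interfering coordinates, all vertices $x,y,z,w$ satisfy
\[\GP{x}{y}_z\geq\min\{\GP{x}{w}_z,\GP{w}{y}_z\}-4\delta.\]
\end{lem}

\begin{proof}
Fix indices $i,j$ and let $t=\min\{\gp{x}{w}^i_z,\gp{w}{y}^j_z\}$. We must show that $\GP{x}{y}_z\geq t-4\delta$. This is clear if $t\leq4\delta$ or $i=j$, so assume neither holds. The statement is symmetric in $x$ and $y$, so we may also assume that $(i,j)$ is ordered as in (C3).

If $d_i(w,y)\leq\delta$, then $\gp{x}{y}^i_z\geq t-\delta$ and we are done. Otherwise $d_i(w,y)$, $d_i(x,z)$, and $d_i(w,z)$ all exceed $\delta$, so $\gp{w}{y}^j_\rho$, $\gp{x}{z}^j_\rho$, and $\gp{w}{z}^j_\rho$ are all at most $\delta$. The first of these bounds gives
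\[d_j(z,\rho)\geq\gp{w}{y}^j_z-\gp{w}{y}^j_\rho\geq t-\delta.\]
By \eqref{eq:sum}, the other two then give $\gp{x}{\rho}^j_z\geq t-2\delta$ and $\gp{\rho}{w}^j_z\geq t-2\delta$. Using the hyperbolicity of $Z_j$ twice,
\[\gp{x}{y}^j_z\geq\min\{\gp{x}{\rho}^j_z,\gp{\rho}{w}^j_z,\gp{w}{y}^j_z\}-2\delta\geq t-4\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We apply Theorem \ref{thm:guess} to the paths from (C4). Let $z$ be a vertex of $\eta(x,y)$. If $d_\B(x,y)\leq1$, then $d_i(x,z)=\gp{y}{x}^i_z+\gp{y}{z}^i_x\leq2\delta$ for all $i$, so $d_\B(x,z)\leq\theta(2\delta)$.

Now let $x,y,w$ be arbitrary. By Lemma \ref{lem:key}, one of $\GP{x}{w}_z$ and $\GP{w}{y}_z$ is at most $5\delta$; say the first is. Since $\GP{x}{z}_x=0$, there is a last vertex $u$ of $\eta(x,w)$ with $\GP{x}{z}_u\leq5\delta$. We claim that $\GP{w}{z}_u\leq6\delta$. This is clear if $u=w$. Otherwise the next vertex $u'$ has $\GP{x}{z}_{u'}>5\delta$ and $\GP{x}{w}_{u'}\leq\delta$. Lemma \ref{lem:key} gives $\GP{w}{z}_{u'}\leq5\delta$, and the claim follows from (C1).

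Since $\GP{x}{w}_z\leq5\delta$, a third use of Lemma \ref{lem:key} gives $v\in\{x,w\}$ with $\GP{v}{u}_z\leq9\delta$. By \eqref{eq:sum},
\[d_i(z,u)=\gp{v}{u}^i_z+\gp{v}{z}^i_u\leq15\delta\]
for all $i$. Hence $z$ is within $\theta(15\delta)$ of $\eta(x,w)$.
\end{proof}

\section{Isolated Orthogonality and the Cusped Space}\label{sec:isolated}

We now prove Theorem \ref{thm:intro}, starting with its precise statement.

\begin{defn}[Isolated orthogonality; {\cite[Definition 4.1]{Russell}}]
An HHS $(\X,\Dom)$ has \emph{orthogonality isolated by} $\iso\subseteq\Dom-\{S\}$ if any two orthogonal domains are nested in a common element of $\iso$, and every domain is nested in at most one element of $\iso$.
\end{defn}

\begin{thm}\label{thm:main}
Let $(\X,\Dom)$ be an HHS with orthogonality isolated by $\iso$. The sets $P_U$ with $U\in\iso$ are uniformly coarsely connected. For any $\epsilon\geq 0$ and any $\epsilon$--dense subsets $\Gamma_U\subseteq P_U$, the resulting cusped space is hyperbolic.
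\end{thm}

We keep this notation for the rest of the section, and $U,U'$ always denote distinct elements of $\iso$. A quantity is \emph{bounded} if it has an upper bound depending only on $(\X,\Dom)$, $E$, $\kappa$, and $\epsilon$. We say $A$ is \emph{controlled by} $B$ if $A\leq f(B)$ for a non-decreasing function $f$ depending only on the same data.

After two lemmas on product regions, we put coordinates on the cusped graph. We check (C1)--(C3) in Section \ref{subsec:coordinates} and (C4) in Section \ref{subsec:paths}.

\subsection{The isolated product regions}
Suppose $V\nest U$ and $W\not\nest U$. Then $W\not\nest V$. Also $W\not\perp V$, since the only element of $\iso$ above $V$ is $U$. Thus $\rho^V_W$ is defined, as is $\rho^U_W$, and (H4) gives
\begin{equation}\label{eq:rho}
d_W(\rho^V_W,\rho^U_W)\leq E\qquad\text{whenever } V\nest U \text{ and } W\not\nest U.
\end{equation}
In particular, the definition of $P_U(r)$ constrains exactly the domains that are not nested in $U$. We combine the other domains into the pseudometric
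\[D_U(x,y)=\sup_{V\nest U}d_V(x,y)\leq E\,d_\X(x,y)+E.\]

\begin{lem}\label{lem:isolated}
Let $x,y\in\X$.
\begin{enumerate}[(i)]
\item If $W\not\nest U$ and $\gp{x}{y}^W_{\rho^U_W}>2E$, then $D_U(x,y)\leq2E$.
\item Let $r\geq4E$, and let $z\notin P_U(r)$ lie on a hierarchy path from $x$ to $y$. Then some $v\in\{x,y\}$ satisfies $v\notin P_U(r-2E)$ and $D_U(v,z)\leq2E$.
\item The $D_U$--diameter of $P_{U'}$ is at most $2\kappa$. If $p\in P_U$ and $p'\in P_{U'}$, then
\[\min\{D_U(x,p'),D_{U'}(x,p)\}\leq\kappa+2E.\]
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is immediate from \eqref{eq:bgi} and \eqref{eq:rho}.

For (ii), choose $W\not\nest U$ so that $\rho=\rho^U_W$ satisfies $d_W(z,\rho)>r$. Since $\gp{x}{y}^W_z\leq E$ and $CW$ is $E$--hyperbolic, some $v\in\{x,y\}$ has $\gp{v}{\rho}^W_z\leq2E$. By \eqref{eq:sum}, we have $d_W(v,\rho)\geq\gp{v}{z}^W_\rho>r-2E\geq2E$. Now apply (i).

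For (iii), let $V\nest U$ and $V'\nest U'$. Then $V\not\nest U'$, so $\pi_V(P_{U'})$ lies within $\kappa$ of $\rho^{U'}_V$. This gives the diameter bound. Also $V'\not\nest U$, so both $\rho^V_{V'}$ and $\rho^{V'}_V$ are defined, which means that $V\trans V'$. By \eqref{eq:rho}, both $d_V(p',\rho^{V'}_V)$ and $d_{V'}(p,\rho^V_{V'})$ are at most $\kappa+E$. Hence (H3) gives $\min\{d_V(x,p'),d_{V'}(x,p)\}\leq\kappa+2E$. Take the supremum over $V$ and $V'$.
\end{proof}

We next obtain a version of the gate map of \cite{BHS2} by following a hierarchy path until it enters $P_U$.

\begin{lem}[Gates]\label{lem:gate}
There is a map $\gate_U\colon\X\to\Gamma_U$ that fixes $\Gamma_U$ pointwise and satisfies the following.
\begin{enumerate}[(i)]
\item $d_\X(\gate_U(x),\gate_U(y))$ and $D_U(x,y)$ control each other.
\item If $x\in P_U(r)$, then $d_\X(x,\gate_U(x))$ is controlled by $r$.
\end{enumerate}
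\end{lem}

\begin{proof}
For $x\in P_U$, let $\gate_U(x)$ be a point of $\Gamma_U$ within $\epsilon$ of $x$, namely $x$ itself if $x\in\Gamma_U$. For $x\notin P_U$, take a hierarchy path from $x$ to a point of $P_U(E)$, and let $z$ be the point just before it first enters $P_U$. Apply Lemma \ref{lem:isolated}(ii) with $r=\kappa$. As $P_U(E)\subseteq P_U(\kappa-2E)$, the endpoint $v$ must be $x$, so $D_U(x,z)\leq2E$. Let $\gate_U(x)$ be a point of $\Gamma_U$ within $E+\epsilon$ of $z$.

In both cases $D_U(x,\gate_U(x))$ is bounded, and $d_W(\gate_U(x),\rho^U_W)\leq\kappa$ for all $W\not\nest U$. Both items now follow from (H1) and (H2).
\end{proof}

\subsection{Coordinates on the cusped graph}\label{subsec:coordinates}
Let $H_U$ be the horoball over $\Gamma_U$, and let $\B$ be the cusped graph of Section \ref{subsec:relhyp} with $R=E$. For a vertex $x$ of $\B$, let $\bar x\in\X$ be the point vertically below it, so that $\bar x=x$ when $x\in\X$. Call a domain \emph{free} if it is nested in no element of $\iso$. We use one coordinate for each free domain $W$, with values in $CW$, and one for each horoball, with values in $H_U$:
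\[\pi_W(x)=\pi_W(\bar x),\qquad\qquad
\pi_{H_U}(x)=\begin{cases}x&\text{if }x\in H_U,\\ \gate_U(\bar x)&\text{otherwise.}\end{cases}\]
The targets are uniformly hyperbolic by (H1) and Lemma \ref{lem:horoball}(iii).

\begin{lem}\label{lem:coordinates}
Let $x,y$ be vertices of $\B$.
\begin{enumerate}[(i)]
\item If $x,y\notin H_U-\X$, then $d_{H_U}(x,y)$ and $D_U(\bar x,\bar y)$ control each other.
\item $H_U$ has bounded diameter in every coordinate other than $\pi_{H_U}$.
\item If $q\in H_U$ and $q'\in H_{U'}$, then $\min\{d_{H_U}(x,q'),d_{H_{U'}}(x,q)\}$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) the two coordinates are $\gate_U(\bar x)$ and $\gate_U(\bar y)$, so Lemmas \ref{lem:horoball}(ii) and \ref{lem:gate}(i) apply. Item (ii) holds for free domains by the definition of $P_U$, and for other horoballs by (i) and Lemma \ref{lem:isolated}(iii). Item (iii) follows from (ii) when $x\in H_U\cup H_{U'}$, and from (i) and Lemma \ref{lem:isolated}(iii) otherwise.
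\end{proof}

\begin{prop}\label{prop:first}
For large $\delta$, these coordinates satisfy \textup{(C1)}, \textup{(C2)}, and \textup{(C3)}.
\end{prop}

\begin{proof}
\textbf{Lipschitz:} For an edge in $\X$, use (H1) and Lemma \ref{lem:coordinates}(i). An edge in $H_U$ moves $\pi_{H_U}$ by less than $4$, and Lemma \ref{lem:coordinates}(ii) handles the other coordinates.

\textbf{Uniqueness:} Suppose $d_i(x,y)\leq r$ for all $i$. If $x$ and $y$ lie in a common horoball, then $d_\B(x,y)\leq r+1$ by Lemma \ref{lem:horoball}(i), so assume they do not. If $x\in H_U$, then $\pi_{H_U}(y)$ has height $0$, so $x$ has height at most $r$. The same holds for $y$. Thus $d_i(\bar x,\bar y)\leq3r$ for all $i$, and every $D_U(\bar x,\bar y)$ is controlled by $r$, by Lemma \ref{lem:coordinates}(i). Each domain is either free or nested in some $U$, so (H2) shows that $d_\X(\bar x,\bar y)$ is controlled by $r$. Hence so is $d_\B(x,y)$.

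\textbf{Interference:} Two distinct free domains are not orthogonal, so \eqref{eq:bgi} applies to them in some order.

For a horoball $H_U$ and a free domain $W$, take $\rho=\rho^U_W$. If $\gp{x}{y}^W_\rho>\kappa$, then $\bar x,\bar y\notin P_U$, and so $x,y\notin H_U$. Lemmas \ref{lem:isolated}(i) and \ref{lem:coordinates}(i) then bound $d_{H_U}(x,y)$.

For two horoballs, fix $q\in H_U$ and $q'\in H_{U'}$, let $C$ be the bound from Lemma \ref{lem:coordinates}(iii), and take $\rho=\pi_{H_{U'}}(q)$. If $d_{H_U}(x,y)>2C$, then some $v\in\{x,y\}$ has $d_{H_U}(v,q')>C$. Therefore $\gp{x}{y}^{H_{U'}}_\rho\leq d_{H_{U'}}(v,q)\leq C$.
\end{proof}

\subsection{Rerouting hierarchy paths}\label{subsec:paths}
A hierarchy path can violate (C4) by running along the base of a horoball. We show that this is the only problem, and correct it by cutting through the horoball.

\begin{prop}\label{prop:paths}
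For large $\delta$, the coordinates on $\B$ satisfy \textup{(C4)}.
\end{prop}

\begin{proof}
Let $\gamma$ be the edge path that descends vertically from $x$ to $\bar x$, follows a hierarchy path to $\bar y$, and ascends vertically to $y$. Every vertex $z$ of $\gamma$ has $\gp{x}{y}^W_z\leq E$ for all free $W$. It remains to deal with the products $\beta_U(z)=\gp{x}{y}^{H_U}_z$.

\medskip
\noindent\textbf{Claim 1.} There is a bounded $L$ such that $d_\B(z,H_U)\leq L$ for each vertex $z$ of $\gamma$ with $\beta_U(z)>L$.
\medskip

We may assume $z\notin H_U$. If $z\notin\X$, then $z$ is on a vertical segment of $\gamma$ in another horoball. It has the same $H_U$--coordinate as $x$ or $y$, so $\beta_U(z)=0$. If $z\in P_U(\kappa+2E)$, then $z$ is at bounded distance from $\gate_U(z)\in H_U$ by Lemma \ref{lem:gate}(ii). In the remaining case, Lemma \ref{lem:isolated}(ii) gives $v\in\{x,y\}$ with $\bar v\notin P_U$ and $D_U(\bar v,z)\leq2E$. Then $v\notin H_U$, so $\beta_U(z)\leq d_{H_U}(v,z)$ is bounded by Lemma \ref{lem:coordinates}(i). This proves Claim 1.

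\medskip
\noindent\textbf{Claim 2.} There is a bounded $K\geq\max\{L,E\}$ such that $\min\{\beta_U(z),\beta_{U'}(z')\}\leq K$ whenever $z,z'$ are equal or consecutive vertices of $\gamma$.
\medskip

If both terms exceed $L$, then Claim 1 gives $q\in H_U$ and $q'\in H_{U'}$ that are within $L+1$ of both $z$ and $z'$. By (C1), up to bounded additive errors we have
\[\beta_U(z)\leq d_{H_U}(x,z)\leq d_{H_U}(x,q')\qquad\text{and}\qquad\beta_{U'}(z')\leq d_{H_{U'}}(x,z')\leq d_{H_{U'}}(x,q).\]
Claim 2 now follows from Lemma \ref{lem:coordinates}(iii).

\medskip
Call a vertex $z$ of $\gamma$ \emph{bad} if $\beta_U(z)>K$ for some $U$. The other vertices, which include $x$ and $y$, satisfy $\GP{x}{y}_z\leq K$. Consider a maximal run of consecutive bad vertices, and let $a$ and $b$ be the vertices just before and after it. By Claim 2, the whole run is bad for a single $U$. By Claim 1, there are $a',b'\in H_U$ within $L+1$ of $a$ and $b$ respectively. Replace the part of $\gamma$ between $a$ and $b$ by a geodesic of $\B$ from $a$ to $a'$, a shortest path in $H_U$ from $a'$ to $b'$ as in Lemma \ref{lem:horoball}(i), and a geodesic of $\B$ from $b'$ to $b$.

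The first and third pieces have length at most $L+1$, so $\GP{x}{y}_z$ is bounded along them by (C1). In particular, it is bounded at $a'$ and $b'$. Along the middle piece, the products in coordinates other than $\pi_{H_U}$ stay bounded by Lemma \ref{lem:coordinates}(ii). In $H_U$, both $a'$ and $b'$ are at bounded distance from a geodesic joining $\pi_{H_U}(x)$ to $\pi_{H_U}(y)$. Quadrilaterals in $H_U$ are slim, so the same is true of the entire middle piece, and $\beta_U$ is bounded on it too. Making this replacement for every run produces $\eta(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_0,\dots,z_n$ be a hierarchy path between points $x,y\in P_U$. By Lemma \ref{lem:gate}, the sequence $x,\gate_U(z_0),\dots,\gate_U(z_n),y$ lies in $P_U$ and has bounded steps. Thus the sets $P_U$ are uniformly coarsely connected. By Propositions \ref{prop:first} and \ref{prop:paths}, the graph $\B$ has a system of interfering coordinates, so it is hyperbolic by Theorem \ref{thm:criterion}. The cusped space is quasi-isometric to $\B$, so it is hyperbolic as well.
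\end{proof}

\begin{remark}[Properness of the peripheral subsets]\label{rem:proper}
The definition of relative hyperbolicity in \cite{Russell} also asks that each peripheral subset be at infinite Hausdorff distance from $\X$. The proof there does not address this condition, and it does not follow from isolated orthogonality, even with the bounded domain dichotomy. For example, give $\mathbb R^2$ two orthogonal domains for its axes, both nested in domains $U\propnest S$ with $CU$ and $CS$ single points. Then $\{U\}$ isolates orthogonality and $P_U=\mathbb R^2$.

In general, $P_U$ is at finite Hausdorff distance from $\X$ if and only if
\[r=\sup_{W\not\nest U}\diam\pi_W(\X)<\infty.\]
Necessity follows from (H1). Conversely, if $r$ is finite, then $\X=P_U(r+E)$ by (H6), and Lemma \ref{lem:gate}(ii) applies. In particular, all the peripheral subsets are at infinite Hausdorff distance from $\X$ as soon as $\pi_S(\X)$ has infinite diameter.
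\end{remark}

\end{document}
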